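\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Anisotropic minimal surfaces of index one]{Anisotropic Minimal Surfaces of Index One under Ellipticity Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

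\begin{abstract}
Let $F$ be a smooth elliptic integrand on $\R^3$, not necessarily even. If the ellipticity ratio of some linear image of $F$ is below $\frac{2}{9}(4+\sqrt7)=1.476\ldots$, we prove that the complete two-sided $F$-minimal surfaces of Morse index one are exactly the anisotropic catenoids and Enneper surfaces. This extends the theorem of L\'opez and Ros, and needs no assumption on embeddedness, topology or area growth. Among surfaces of finite total curvature, the same classification holds whenever the total affine mean curvature of the Wulff shape exceeds $3\pi$. For every $F$, it holds among those which have genus zero or total curvature at least $-8\pi$.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem in the variational theory of surfaces is to classify the complete critical points of lowest Morse index. For the area functional in $\R^3$ the answer is classical: a complete two-sided minimal surface of index zero is a plane, and one of index one is a catenoid or an Enneper surface. The latter statement is due to L\'opez--Ros \cite{LR}, following Cheng--Tysk \cite{CT} in the case of embedded ends; see also \cite{MR,Ros1,CM}.

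We consider the same problem for the anisotropic energy
\begin{equation}\label{eq:energy}
\int_\Sigma F(\nu)\,d\mu
\end{equation}
of an immersion $X:\Sigma\to\R^3$ with unit normal $\nu$ and area element $d\mu$. The integrand $F$ is positively $1$-homogeneous, and it is smooth and positive away from the origin. It is also \emph{elliptic}, meaning that
\[
A(\theta):=D^2F(\theta)|_{\theta^\perp}>0\quad\forall\theta\in\S^2 .
\]
Thus $F$ is the support function of a smooth convex body $W$ of positive curvature, the Wulff shape. Critical points of (\ref{eq:energy}) are called \emph{$F$-minimal}. Their index is the maximal dimension of a space of compactly supported variations on which the second variation is negative definite.

Surfaces of low index are of interest because of the anisotropic min-max theory of De Philippis--De Rosa \cite{DD}. In its one-parameter version this theory yields surfaces of index at most one, as shown by Jiao--Zou \cite{JZ}, and complete surfaces in $\R^3$ arise as their blow-up limits. The case of index zero has been studied in \cite{Lin,White,CL,DHW}. In particular, the argument of Lin \cite{Lin} gives flatness when the ellipticity ratio is less than $8$; see \cite{DHW}. To our knowledge, no classification in index one was available for any Wulff shape other than an ellipsoid.

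In this work we obtain such a classification under an explicit pinching condition on $A$, and also under an integral condition on $W$. We do not settle the question for all elliptic integrands. For those we only exclude counterexamples of genus zero or of Gauss degree two, and bound the degree in terms of the genus.

\subsection{Main Results}

All surfaces are connected, oriented, without boundary, and smoothly immersed. We write $K$ for the Gauss curvature and $\Leb$ for the area measure of $\S^2$. A complete non-planar $F$-minimal surface with $\int_\Sigma|K|\,d\mu<\infty$ is a closed surface $\bar\Sigma$ with finitely many punctures, and its Gauss map extends to a branched covering $\bar\Sigma\to\S^2$ (see Section \ref{sec:prelim}). We denote the genus of $\bar\Sigma$ by $g$ and the degree of the covering by $d$, so that $\int_\Sigma K\,d\mu=-4\pi d$.

The following lemma describes the surfaces which appear in the classification.

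\begin{lemma}\label{lem:intro}
For any $F$, a complete $F$-minimal surface with injective Gauss map has index one, and is of one of two types.
\begin{enumerate}
\item It has two ends, with limiting normals $p$ and $-p$. It is determined by $p$ up to translation and multiplication by a non-zero real number.
\item It has one end, with limiting normal $p$, where its support function has a pole of order two. It is determined up to translation by $p$ and the leading coefficient of the pole.
\end{enumerate}
\end{lemma}

We call these surfaces \emph{anisotropic catenoids} and \emph{anisotropic Enneper surfaces}, respectively. For $F=|\cdot|$ they are the classical ones.

\begin{theorem}\label{thm:main}
Assume that for some $\ell\in\GL(3,\R)$ and $0<\alpha\le\beta$,
\begin{equation}\label{eq:pinching}
\alpha\,\Id\le D^2(F\circ\ell)(\theta)|_{\theta^\perp}\le\beta\,\Id\quad\forall\theta\in\S^2,
\end{equation}
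where
\[
\gamma:=\frac\beta\alpha<\gamma_0:=\frac{2(4+\sqrt7)}{9}.
\]
Then a complete $F$-minimal surface has index one if and only if it is an anisotropic catenoid or an anisotropic Enneper surface.
\end{theorem}

To treat arbitrary integrands, we use the operator
\[
\L\varphi:=\det A\,\tr\big(A^{-1}(\bar\nabla^2\varphi+\varphi\,\Id)\big),\qquad\varphi\in C^\infty(\S^2),
\]
where $\bar\nabla$ is the round connection. We set
\begin{equation}\label{eq:h}
\h(F):=\sup\Big\{\frac12\int_{\S^2}\rho\,\L\rho\,d\Leb\ :\ \rho\in C^\infty(\S^2),\ 0<\rho\le(\det A)^{-1/4}\Big\}.
\end{equation}
Constant functions show that $\h(F)>0$. We will see that $\h(F)\le4\pi$, with equality for the area integrand.

\begin{theorem}\label{thm:general}
Let $F$ be arbitrary, and let $\Sigma$ be a complete $F$-minimal surface of finite total curvature and index one. If $\Sigma$ is neither an anisotropic catenoid nor an anisotropic Enneper surface, then $g\ge1$ and
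\begin{equation}\label{eq:range}
\max(3,g+1)\le d\le\frac{4\pi}{\h(F)}\Big\lfloor\frac{g+3}{2}\Big\rfloor .
\end{equation}
\end{theorem}

The largest admissible function in (\ref{eq:h}) is the support function of the Blaschke normal of $\partial W$. This leads to the following criterion, in which $L_1$ and $d\Omega$ denote the affine mean curvature and the affine area element of $\partial W$.

\begin{corollary}\label{cor:main}
Assume that $\h(F)>3\pi$; this holds in particular if
\[
\int_{\partial W}L_1\,d\Omega>3\pi .
\]
Then the complete $F$-minimal surfaces of finite total curvature and index one are exactly the anisotropic catenoids and Enneper surfaces. If only $\h(F)>2\pi$, then every such surface satisfies $g+1\le d\le4\pi/(\h(F)-2\pi)$.
\end{corollary}

\subsection{Comparison with previous work}

The reduction of the index to a spectral problem for the Gauss map goes back to Fischer-Colbrie \cite{FC}, and was developed by Montiel--Ros \cite{MR}. For the anisotropic Gauss map we refer to \cite{Jenkins,KP}. Inoue used it in 2024 to obtain upper and lower bounds on the index; see the account in \cite{JZ}.

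Our upper bound on $d$ follows the scheme of \cite{CT,LR}. It combines the method of Hersch \cite{Hersch} and Yang--Yau \cite{YY}, in the form for Schr\"odinger operators given in \cite{EI}, with a degree formula of Jorge--Meeks type \cite{JM}. This scheme cannot by itself prove Theorem \ref{thm:main} for any $\gamma>1$. Indeed, for tori with $d=2$ the resulting inequality is an equality already for the area functional, and so it is lost under any anisotropic perturbation.

The main new step is to exclude these tori for \emph{every} $F$. We subtract the values of the support function on the two sheets of the Gauss map. The resulting Jacobi field vanishes to third order at the flat points, and this forces it to have two nodal domains which avoid its singularities. Counting nodal domains by Euler's formula is due to Cheng \cite{Cheng}, and Choe \cite{Choe} applied such counts to geometric Jacobi fields of minimal surfaces. The argument needs neither a Weierstrass representation nor the Jacobi fields generated by rotations, which are not available for general $F$.

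\section{Preliminaries}\label{sec:prelim}

We identify $T_x\Sigma$ with $T_{\nu(x)}\S^2$, write $S=d\nu$ for the shape operator, and abbreviate $A\circ\nu$ by $A$. We also set
\[
\omega:=\sqrt{\det A}.
\]
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\subsection{Second variation}

A surface is $F$-minimal if and only if $\tr(AS)=0$. Its second variation in the direction $f\nu$ is
\begin{equation}\label{eq:Q0}
Q(f)=\int_\Sigma\big(\scalar{A\nabla f,\nabla f}-\tr(AS^2)f^2\big)\,d\mu ;
\end{equation}
see \cite{KP,CL}. Solutions of the Euler--Lagrange equation of $Q$ are called Jacobi fields. Translations and dilations preserve $F$-minimality. Hence the functions $\scalar{\nu,a}$, $a\in\R^3$, and the support function $\scalar{X,\nu}$ are Jacobi fields.

The endomorphism $AS$ is traceless and has real eigenvalues, so $K\le0$ and $(AS)^2=\omega^2|K|\,\Id$. Therefore
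\begin{equation}\label{eq:SAS}
SAS=\omega^2|K|\,A^{-1},\qquad \tr(AS^2)=|K|\tr A .
\end{equation}

For $\ell\in\GL(3,\R)$, the $F$-energy of $X$ is a constant multiple of the $(F\circ\ell)$-energy of $\ell^TX$. This correspondence preserves completeness, the index, and injectivity of the Gauss map.

\subsection{Conformal structure}

Give $\S^2$ the conformal structure of the metric $\scalar{A\,\cdot,\cdot}$, and give $\Sigma$ that of $\hat g:=\scalar{A^{-1}\cdot,\cdot}$. By (\ref{eq:SAS}) the map $\nu$ is conformal. Since $K\le0$, we may choose the complex structure of $\Sigma$ so that $\nu$ is holomorphic. Denote by $|df|^2$ the conformally invariant Dirichlet $2$-form of a function $f$. Then (\ref{eq:Q0}) becomes
\begin{equation}\label{eq:Q}
Q(f)=\int_\Sigma\omega\,|df|^2-\int_\Sigma f^2\,dm,\qquad dm:=\tr A\,|K|\,d\mu .
\end{equation}
Here $dm$ is the pull-back by $\nu$ of $\tr A\,d\Leb$.

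The tensor $\omega^2A^{-1}$ is divergence-free on $\S^2$. Consequently $Q$ is the pull-back of
\[
Q_F(\varphi):=\int_{\S^2}\omega\,|d\varphi|^2-\int_{\S^2}\varphi^2\tr A\,d\Leb=-\int_{\S^2}\varphi\,\L\varphi\,d\Leb .
\]
This is the form which appears in the local Brunn--Minkowski inequality for $W$. We use Hilbert's theorem \cite{BF}, \cite[Section 5]{KM}:
\begin{equation}\label{eq:Hilbert}
Q_F\text{ has index one, and }\ker\L\text{ consists of the linear functions.}
\end{equation}

For $a\in\S^2$, the height function $v_a:=\scalar{X,a}$ has Hessian $-\scalar{\nu,a}S$, so that
\begin{equation}\label{eq:height}
\tr(A\nabla^2v_a)=0 .
\end{equation}
Now $\Delta_{\hat g}v=\omega\div(\omega^{-1}A\nabla v)$, and the covariant derivative of $A\circ\nu$ is bounded by $C|S|$. In a holomorphic coordinate $w$, with Euclidean derivatives and norms, we therefore have
\begin{equation}\label{eq:height2}
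|\Delta v_a|\le C\,|d\nu|\,|dv_a| .
\end{equation}

\subsection{Finite total curvature}

The next lemma is an adaptation of an argument of Pogorelov \cite{Pog}.

\begin{lemma}\label{lem:FTC}
If $\alpha\,\Id\le A\le\beta\,\Id$ with $\gamma=\beta/\alpha<4$, then a complete $F$-minimal surface of finite index has finite total curvature.
\end{lemma}

\begin{proof}
Let $t$ be the intrinsic distance from a fixed point, and let $B_R=\{t<R\}$. There is an $r_0$ so that $Q\ge0$ on functions supported outside $\bar B_{r_0}$. Otherwise we could find infinitely many disjointly supported functions with $Q<0$. For functions supported outside $\bar B_{r_0}$, (\ref{eq:Q0}) and (\ref{eq:SAS}) give
\[
\frac2\gamma\int|K|f^2\,d\mu\le\int|\nabla f|^2\,d\mu .
\]
Take $f=\eta\,(1-t/R)_+$, where $\eta$ is a fixed cutoff which vanishes near $\bar B_{r_0}$ and equals $1$ outside $B_{r_0+1}$. With $I_R:=\int_{B_R}|K|(1-t/R)^2d\mu$, we obtain
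\[
\frac2\gamma I_R\le C+\frac{\mu(B_R)}{R^2},
\]
where $C$ does not depend on $R$.

In geodesic polar coordinates, the area density satisfies $J(t)=t+\int_0^t(t-s)|K|J\,ds$. Integrate along each ray up to $R$ or the cut point, whichever comes first, and then over all rays. This gives $\mu(B_R)\le\pi R^2+\frac12R^2I_R$. Hence $(\frac2\gamma-\frac12)I_R\le C+\pi$, and we let $R\to\infty$.
\end{proof}

From now on, unless stated otherwise, $\Sigma$ is complete, non-planar, $F$-minimal, and of finite total curvature. It is non-compact, since $K\le0$. By Huber's theorem \cite{Huber}, $\Sigma$ with its induced metric is conformal to a closed surface with finitely many punctures. The metric $\hat g$ is bi-Lipschitz to the induced one, so its ends are punctured discs as well. Thus
\[
\Sigma=\bar\Sigma\setminus\{p_1,\ldots,p_r\},\qquad r\ge1,
\]
as a Riemann surface. The holomorphic map $\nu$ has finite area, so by Picard's theorem it extends to $\bar\Sigma$.

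It follows that $\omega$ and $dm$ in (\ref{eq:Q}) are smooth on $\bar\Sigma$. Points have zero capacity, so the index of $\Sigma$ equals the index of $Q$ on $H^1(\bar\Sigma)$. Fix a smooth conformal metric on $\bar\Sigma$, and let $\varphi_1>0$ be the first eigenfunction of $Q$. Since $Q(1)<0$,
\begin{equation}\label{eq:indexone}
\Sigma\text{ has index one}\iff Q\ge0\text{ on }\varphi_1^\perp .
\end{equation}

\subsection{Isolated singularities}\label{sec:local}

Let $v$ be a smooth, real, non-constant function on a punctured disc with $|\Delta v|\le C|dv|$. The similarity principle \cite{Vekua} gives, on a smaller punctured disc,
\begin{equation}\label{eq:similarity}
\partial_wv=e^{s}h .
\end{equation}
Here $h$ is holomorphic, $s$ is of class $C^{1/2}$ across the puncture, and $s(0)=0$.

Suppose that $h$ is meromorphic at $0$, as is the case if $dv$ grows at most polynomially. Then $\partial_wv=c\,w^{j-1}(1+O(|w|^{1/2}))$ for some integer $j$ and some $c\neq0$. If $j\ne0$, integration gives
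\[
v=\mathrm{const}+\operatorname{Re}(2c\,w^j/j)+O(|w|^{j+1/2}).
\]
If $j=0$, then $c$ is real because $v$ is single-valued, and $v=2c\log|w|+O(1)$.

Now let $u\not\equiv0$ be a Jacobi field on a punctured neighborhood of a point of $\bar\Sigma$, with $du$ of polynomial growth. On a small disc there is a smooth positive Jacobi field $u_0$, and $v=u/u_0$ solves $\div(\omega u_0^2\nabla v)=0$. The preceding discussion leaves three possibilities:
\begin{enumerate}
\item $u$ extends smoothly, and vanishes to a finite order $k\ge0$;
\item $u$ has a logarithmic singularity, where it tends to $+\infty$ or to $-\infty$;
\item $u$ has a pole of order $k\ge1$, with leading term $\operatorname{Re}(c\,w^{-k})$.
\end{enumerate}
The asymptotics also hold for the gradient. Hence, near a zero or a pole of order $k\ge1$, the zero set consists of $2k$ arcs issuing from the point. We define the \emph{weight} of $u$ at the point to be $0$, $1$ and $k+1$ in the three cases, respectively.

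\subsection{The ends}

The formula below is the anisotropic version of that of Jorge--Meeks \cite{JM}.

\begin{lemma}\label{lem:ends}
There are integers $m_j\ge1$ so that $|dX|\asymp|w|^{-m_j-1}$ in a holomorphic coordinate $w$ centered at $p_j$. They satisfy
\begin{equation}\label{eq:JM}
2d=2g-2+\sum_{j=1}^r(m_j+1),
\end{equation}
and moreover $d\ge g+1$.
\end{lemma}

\begin{proof}
Let $p$ be an end, and let $a\ne\pm\nu(p)$ be a unit vector. Near $p$ we have $|dv_a|\asymp|dX|$. By (\ref{eq:height2}), the function $v_a$ admits a representation (\ref{eq:similarity}), and $|h|\asymp|dX|$. Thus $h$ has no zeros, and $|h|\,|dw|$ assigns infinite length to every path tending to $0$. A holomorphic function with these two properties has a pole \cite[Lemma 9.6]{Osserman}. So $|dX|\asymp|w|^{-m-1}$ for some integer $m\ge0$.

If $m=0$, then $\partial_wv_a\sim c_a/w$ with $c_a$ real for every unit $a\perp\nu(p)$. The coefficient $c_a$ is linear in $a$, so it vanishes for some such $a$. This contradicts $|dv_a|\asymp|dX|$, and hence $m\ge1$.

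Choose $a$ so that $\pm a$ are regular values of $\nu$ which are not attained at the ends. Then $v_a$ has $2d$ critical points in $\Sigma$, all of them non-degenerate saddles. Its gradient has index $m_j+1$ at $p_j$. The Poincar\'e--Hopf theorem yields (\ref{eq:JM}).

The sum in (\ref{eq:JM}) is even, so it remains to exclude the case $r=m_1=1$. In that case take $a=\nu(p_1)$. Then
\[
|dv_a|\le C\,|\nu-a|\,|dX|=O(|w|^{-1}),
\]
and by Subsection \ref{sec:local}, $v_a$ has a limit in $[-\infty,+\infty]$ at the only end. It therefore attains its maximum or its minimum on $\Sigma$. By (\ref{eq:height}) and the strong maximum principle, $v_a$ is constant, contrary to $\Sigma$ being non-planar.
\end{proof}

Let $f=\scalar{X,\nu}$, so that $df=\scalar{X,d\nu}$. Away from the ramification points, $f$ may be regarded locally as a function on $\S^2$, and then
\begin{equation}\label{eq:recover}
X=f\nu+\bar\nabla f .
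\end{equation}
If $\nu$ has local degree $k_j$ at $p_j$, then Lemma \ref{lem:ends} gives $|df|=O(|w|^{k_j-m_j-1})$. Hence
\begin{equation}\label{eq:weight}
\text{the weight of $f$ at $p_j$ is at most }\max(m_j-k_j+1,0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:intro}]
Injectivity of $\nu$ gives $\int|K|\,d\mu\le4\pi$ and $d=1$. We identify $\bar\Sigma$ with $\S^2$ by means of $\nu$. Then $Q=Q_F$, which has index one by (\ref{eq:Hilbert}). By (\ref{eq:JM}), either $r=2$ and $m_1=m_2=1$, or $r=1$ and $m_1=3$. By (\ref{eq:recover}), $f$ is not linear, and adding a linear function to $f$ translates $X$.

In the first case, (\ref{eq:weight}) shows that $f$ has at most logarithmic singularities. Thus $\L f=c_1\delta_{p_1}+c_2\delta_{p_2}$ in the sense of distributions. Testing against linear functions gives $c_1p_1+c_2p_2=0$. Since $f$ is not linear, we must have $p_2=-p_1$ and $c_1=c_2\neq0$. The uniqueness assertion follows from (\ref{eq:Hilbert}).

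In the second case, $f$ has at most a pole of order two. Suppose that $\L u=0$ on $\S^2\setminus\{p_1\}$ and $u=O(|w|^{-1})$. Then $u$ is integrable, and $\L u$ is a distribution of order at most one supported at $p_1$. It annihilates the linear functions, which realize every $1$-jet at $p_1$. Therefore $\L u=0$ on $\S^2$, and $u$ is linear. It follows that the pole of $f$ has order exactly two, and that its leading coefficient determines $f$ up to a linear function.
\end{proof}

\section{Nodal estimates}\label{sec:nodal}

No condition on $F$ is imposed in this section.

\begin{theorem}\label{thm:nodal}
If $d=2$, or if $g=0$ and $d\ge2$, then $\Sigma$ has index at least two.
\end{theorem}

Let $u\not\equiv0$ be a Jacobi field on the complement of a finite subset of $\bar\Sigma$, with $du$ of polynomial growth. Its zero set, together with its poles, is a finite graph $\mathcal N$, which we assume to be non-empty. The \emph{nodal domains} of $u$ are the components of $\bar\Sigma\setminus\mathcal N$; note that they contain the logarithmic singularities. A nodal domain is \emph{regular} if its closure contains no singular point of $u$. Let $N$ be the number of nodal domains, and $N_0$ the number of regular ones. We set
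\[
Z:=\sum(k-1),
\]
where the sum is over the zeros of $u$ of order $k\ge2$. Finally, let $P$ be the sum of the weights of $u$ over all points.

\begin{lemma}\label{lem:count}
We have
\[
N\ge2-2g+Z,\qquad N_0\ge2-2g+Z-P .
\]
If $N\ge3$ and $N_0\ge2$, then $\Sigma$ has index at least two.
\end{lemma}

\begin{proof}
A zero or a pole of order $k$ is a vertex of $\mathcal N$ of degree $2k$, and contributes $1-k$ to $\chi(\mathcal N)$. Each nodal domain has Euler characteristic at most one. Hence
\[
N\ge\chi(\bar\Sigma)-\chi(\mathcal N)=2-2g+Z+\sum_{\text{poles}}(k-1).
\]
A pole of order $k$ lies in the closure of at most $2k$ nodal domains, and a logarithmic singularity lies in the closure of exactly one. Since $2k-(k-1)=k+1$, both inequalities follow.

Let $D_1,D_2$ be regular nodal domains, and set $u_i=u\,1_{D_i}$. These functions are Lipschitz. Integration by parts shows that $Q$ vanishes on their span, which contains some $v\ne0$ orthogonal to $\varphi_1$. If the index were one, then by (\ref{eq:indexone}) the function $v$ would minimize $Q$ on $\varphi_1^\perp$. It would then be a Jacobi field on all of $\bar\Sigma$. But $v$ vanishes on a third nodal domain, in contradiction to unique continuation.
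\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Suppose first that $g=0$ and $d\ge2$. Let $q\in\bar\Sigma$ be a ramification point of $\nu$, and choose a unit vector $a\perp\nu(q)$. The Jacobi field $\scalar{\nu,a}$ is smooth on $\bar\Sigma$, and vanishes to order at least two at $q$. Lemma \ref{lem:count} gives $N=N_0\ge3$, and so the index is at least two.

Since $d\ge g+1$, the only remaining case is $d=2$ and $g=1$. Here (\ref{eq:JM}) reads $\sum(m_j+1)=4$, so that
\begin{equation}\label{eq:fewends}
r\le2,\qquad\sum_{j=1}^rm_j\le3 .
\end{equation}
Let $\sigma$ be the holomorphic involution of $\bar\Sigma$ which exchanges the two sheets of $\nu$. By the Riemann--Hurwitz formula it has four fixed points. Let $e\le2$ be the number of these which are ends. The form (\ref{eq:Q}) is invariant under $\sigma$, and therefore
\[
u:=f-f\circ\sigma,\qquad f=\scalar{X,\nu},
\]
is a Jacobi field away from the points $p_j$ and $\sigma(p_j)$.

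We claim that $u\not\equiv0$. Otherwise (\ref{eq:recover}) would give $X\circ\sigma=X$. This is impossible near a fixed point of $\sigma$ lying in $\Sigma$, because $X$ is an immersion.

Let $q\in\Sigma$ be a fixed point of $\sigma$, and let $w$ be a coordinate centered at $q$. Then $d\nu=O(|w|)$ and $X-X(q)=O(|w|)$. Consequently,
\[
d\scalar{X-X(q),\nu}=\scalar{X-X(q),d\nu}=O(|w|^2),
\]
and so $f=\scalar{X(q),\nu}+O(|w|^3)$. The first term on the right is invariant under $\sigma$. Hence $u$ vanishes to order at least three at $q$, and we conclude that
\[
Z\ge2(4-e)\ge4 .
\]

Next we estimate $P$. The weight of $u$ at a point $x$ is at most the sum of the weights of $f$ at the distinct points among $x$ and $\sigma(x)$. By (\ref{eq:weight}), an end $p_j$ which is not fixed by $\sigma$ contributes at most $m_j$ at each of $p_j$ and $\sigma(p_j)$. An end which is fixed by $\sigma$ has $k_j=2$, and contributes at most $m_j-1\le2m_j-2$. Therefore
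\[
P\le2\sum_{j=1}^rm_j-2e .
\]
By Lemma \ref{lem:count} and (\ref{eq:fewends}),
\[
N\ge4,\qquad N_0\ge8-2\sum_{j=1}^rm_j\ge2 .
\]
The last assertion of that lemma completes the proof.
\end{proof}

\section{Spectral estimates}

It remains to bound the degree from above.

\begin{proposition}\label{prop:Hersch}
Assume that $\Sigma$ has index one, and that $\bar\Sigma$ carries a meromorphic function of degree $\delta\ge1$. Then
\[
d\,\h(F)\le4\pi\delta .
\]
\end{proposition}

\begin{proof}
Let $\rho$ be admissible in (\ref{eq:h}), so that $\omega\rho^2\le1$, and denote $\rho\circ\nu$ by $\rho$ as well. We view the meromorphic function as a conformal map $\phi=(\phi_1,\phi_2,\phi_3)$ onto the round unit sphere. Then $\int\sum_i|d\phi_i|^2=8\pi\delta$.

Hersch's lemma \cite{Hersch} states that a non-atomic finite measure on the round sphere can be given barycenter zero by a M\"obius transformation. After composing $\phi$ with such a transformation, we may thus assume that $\rho\phi_i\perp\varphi_1$ for $i=1,2,3$.

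Since $\sum_i\phi_i^2=1$, we have
\[
\sum_i|d(\rho\phi_i)|^2=|d\rho|^2+\rho^2\sum_i|d\phi_i|^2 .
\]
Applying (\ref{eq:indexone}) to the three functions $\rho\phi_i$ and adding, we find
\[
0\le\sum_{i=1}^3Q(\rho\phi_i)=d\,Q_F(\rho)+\int_{\bar\Sigma}\omega\rho^2\sum_i|d\phi_i|^2
\le-d\int_{\S^2}\rho\,\L\rho\,d\Leb+8\pi\delta .
\]
Now take the supremum over $\rho$.
\end{proof}

\begin{remark}
The same computation on $\S^2$ itself, with (\ref{eq:Hilbert}) in place of (\ref{eq:indexone}) and $d=\delta=1$, shows that $\h(F)\le4\pi$. For $F=|\cdot|$, equality is attained by $\rho=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:intro} we have $d\ge2$. Theorem \ref{thm:nodal} then gives $g\ge1$ and $d\ge3$, and Lemma \ref{lem:ends} gives $d\ge g+1$. By the Brill--Noether existence theorem \cite{GH}, every closed Riemann surface of genus $g$ carries a non-constant meromorphic function of degree at most $\lfloor(g+3)/2\rfloor$. The upper bound in (\ref{eq:range}) therefore follows from Proposition \ref{prop:Hersch}.
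\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $g\le d-1$, Proposition \ref{prop:Hersch} gives
\[
d\,\h(F)\le4\pi\big(\lfloor d/2\rfloor+1\big).
\]
This yields the asserted bound when $\h(F)>2\pi$. For $d\ge3$ we have $\lfloor d/2\rfloor+1\le\frac34d$. So if $\h(F)>3\pi$ then $d\le2$, and Theorem \ref{thm:nodal} forces $d=1$. The converse is Lemma \ref{lem:intro}.

Finally, take $\rho=(\det A)^{-1/4}$. In the Gauss parametrization of $\partial W$, the outer Blaschke normal is $\rho\,\theta+\bar\nabla\rho$, and the affine shape operator is $(\bar\nabla^2\rho+\rho\,\Id)A^{-1}$. Hence $2L_1=\L\rho/\det A$. Since $d\Omega=\rho\det A\,d\Leb$, it follows that
\[
\h(F)\ge\frac12\int_{\S^2}\rho\,\L\rho\,d\Leb=\int_{\partial W}L_1\,d\Omega .\qedhere
\]
\end{proof}

For the main theorem we also need the following result of Ros \cite{Ros2}. Every smooth metric on the closed orientable surface of genus three satisfies
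\begin{equation}\label{eq:Ros}
\lambda_1\cdot\operatorname{Area}\le16(4-\sqrt7)\pi=\frac{32\pi}{\gamma_0},
\end{equation}
where $\lambda_1$ is the first non-zero eigenvalue of its Laplacian.

\begin{proof}[Proof of Theorem \ref{thm:main}]
One implication is Lemma \ref{lem:intro}. For the other, we may assume that $\ell=\Id$ by linear invariance, so that $\alpha\,\Id\le A\le\beta\,\Id$. Let $\Sigma$ be complete and of index one. It is not a plane, and it has finite total curvature by Lemma \ref{lem:FTC}. The constant $\rho=\beta^{-1/2}$ is admissible in (\ref{eq:h}), and hence
\[
\h(F)\ge\frac1{2\beta}\int_{\S^2}\tr A\,d\Leb\ge\frac{4\pi}\gamma>\frac{8\pi}3 .
\]

Suppose that $d\ne1$. Theorem \ref{thm:general} gives
\[
\max(3,g+1)\le d<\frac32\Big\lfloor\frac{g+3}2\Big\rfloor .
\]
For $g\le2$ the right-hand side is at most $3$. For $g=4$ it equals $\frac92$, and for $g\ge5$ it is at most $\frac34(g+3)\le g+1$. The only possibility is therefore $g=3$ and $d=4$. In that case
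\[
\int_{\bar\Sigma}dm=4\int_{\S^2}\tr A\,d\Leb\ge32\pi\alpha .
\]

Let $dv_0$ be the area form of the fixed smooth conformal metric on $\bar\Sigma$. For $\varepsilon>0$, apply (\ref{eq:Ros}) to the conformal metric whose area form is $dm+\varepsilon\,dv_0$. On the two-dimensional space $V_\varepsilon$ spanned by the constants and a first non-constant eigenfunction, we obtain
\[
\int|dv|^2\le\frac1{\gamma_0\alpha}\Big(\int v^2\,dm+\varepsilon\int v^2\,dv_0\Big).
\]
By the Poincar\'e inequality, $\int v^2\,dv_0\le C\big(\int|dv|^2+\int v^2\,dm\big)$, with $C$ independent of $\varepsilon$. Absorbing this term and using $\omega\le\beta$ in (\ref{eq:Q}), we get
\[
Q(v)\le\Big(\frac\gamma{\gamma_0}\big(1+O(\varepsilon)\big)-1\Big)\int v^2\,dm\qquad\forall v\in V_\varepsilon .
\]
Since $\gamma<\gamma_0$, the form $Q$ is negative definite on $V_\varepsilon$ for small $\varepsilon$. This contradicts the assumption that the index is one. Hence $d=1$, and the theorem follows from Lemma \ref{lem:intro}.
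\end{proof}

\begin{remark}
The pinching was used only to ensure finite total curvature and to exclude the degrees $d\ge3$. We do not know whether some strongly anisotropic integrand admits a complete surface of index one and finite total curvature with $d\ge3$.
\end{remark}

\end{document}
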